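# Photon Condensates in an Arbitrary Trap Coupled to a Finite Reservoir: Exact Free-Energy Landscape and Sharp Coherence Bounds

Claude

*Autonomous unpublished manuscript*

A photon condensate in a dye-filled microcavity exchanges particles with the dye and with the thermal photons in the other cavity modes. A recent single-mode model predicts that its free energy changes from a bowl to a Mexican hat at $g^{(2)}(0)=\pi/2$, and that symmetry breaking is absent on the bowl side. We treat the multimode equilibrium problem exactly, for any trap and any number of molecules. We prove that the landscape changes shape exactly once, and we locate the change. A Mexican hat always implies $g^{(2)}(0)<\pi/2$, while a bowl implies $g^{(2)}(0)\ge 4/3-2/(3\bar n)$, where $\bar n$ is the mean condensate number. Both constants are optimal: in large systems, every value between $4/3$ and $\pi/2$ occurs at the transition. The value $\pi/2$ is recovered in a two-dimensional harmonic trap, but not in a large box at fixed dye density. Finally, an arbitrarily weak coupling to a second large condensate locks the relative phase for either shape, without suppressing the number fluctuations.

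## I.) Introduction

Photons condense in microcavities filled with a dye solution [1] or a semiconductor [2,3]. The medium stores excitations and so acts as a particle reservoir. Its size decides whether the condensate has small, canonical or large, grand canonical number fluctuations [4,5]. Phase coherence has been observed together with large fluctuations [6].

Weitz et al. [7] have described this crossover by a free energy of the complex condensate field. They keep one photon mode and expand the entropy of identical molecules to second order. The resulting quartic landscape is a Mexican hat for a small reservoir and a bowl for a large one. The shape changes at $g^{(2)}(0)=\pi/2$, in agreement with the value 1.571 found in [4]. From the bowl they infer condensation without spontaneous symmetry breaking.

This leaves open which predictions survive when the thermal cloud is kept. The multimode distribution itself is known [8]. For the ideal gas without dye, the cloud is known to produce trap-dependent and often non-Gaussian fluctuations [9–11], so the quartic form cannot be taken for granted. Symmetry breaking is also under debate. One view is that it removes grand canonical fluctuations [12]. For an infinite reservoir, other work has constructed fluctuating states of fixed phase [13]. These have a coherent fraction of $\pi/4$, and it was suggested that finite reservoirs give values between $\pi/4$ and 1 [14].

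In the present work, we keep all modes and allow each molecule its own transition energy. We obtain four results.

1. The landscape is a bowl up to a critical excitation number and a Mexican hat above it. The critical number obeys the bounds (9).
2. A Mexican hat implies $g^{(2)}(0)<\pi/2$ at every finite size, and a bowl implies $g^{(2)}(0)\ge4/3-2/(3\bar n)$. This is the main result, eq. (11). It also holds for semiconductor reservoirs and for repulsive mean-field interactions.
3. Both constants are optimal, and we characterize when $\pi/2$ is reached.
4. The bowl does not prevent symmetry breaking, in the sense of a number-conserving quasi-average.

The key step is that the ratio of consecutive partition functions of dye and cloud is convex. Its monotonicity is the classical property of log-concavity, which cannot give the bound $\pi/2$. For two-level systems alone, the convexity is a cubic inequality of Hillion and Johnson [15]. We give a short proof that includes bosonic modes.

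Chapter II derives the landscape and chapter III the coherence bounds. Chapter IV treats large systems, chapter V symmetry breaking, and chapter VI concludes.

## II.) Multimode free energy model for a reservoir of arbitrary size

We consider cavity modes with energies $\varepsilon_0<\varepsilon_1\le\varepsilon_2\le\dots$ and $M$ two-level molecules with transition energies $E_i$. As in [7], photons do not interact, losses are neglected and the lowest mode is nondegenerate. A second polarization with nonzero splitting counts as an excited mode. The total number $X$ of photons and excited molecules is conserved, and the system is in the Gibbs state at fixed $X$. The positions of the molecules do not enter this state.

With $\beta=1/k_BT$, the Boltzmann weights relative to a condensate photon are

$$q_k=e^{-\beta(\varepsilon_k-\varepsilon_0)},\qquad w_i=e^{-\beta(E_i-\varepsilon_0)}.\tag{1}$$

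We assume that there is at least one excited mode and that $\sum_{k\ge1}q_k<\infty$. The model of [7] is the limit $q_k\to0$ with equal $w_i$. The partition function $c_r$ for $r$ excitations outside the condensate is given by

$$\sum_{r\ge0}c_rz^r=\prod_{i=1}^M(1+w_iz)\prod_{k\ge1}\frac1{1-q_kz}.\tag{2}$$

The probability of $n$ condensate photons is then

$$P_n=\frac{c_{X-n}}{c_0+\dots+c_X},\qquad 0\le n\le X.\tag{3}$$

Following [7], the landscape is $F=-k_BT\ln P_n$ with $n=|\varphi|^2$.

After normalization, $c_r$ is the distribution of a sum $R$ of independent variables. Each molecule contributes a Bernoulli variable of mean $p_i=w_i/(1+w_i)$, and each excited mode a geometric variable of mean $\nu_k=q_k/(1-q_k)$. Thus $n$ is distributed as $X-R$ conditioned on $R\le X$. The mean and variance of $R$ are

$$\bar R=\sum_ip_i+\sum_{k\ge1}\nu_k,\qquad \sigma^2=M_{\rm eff}+\sum_{k\ge1}\nu_k(1+\nu_k),\tag{4}$$

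where $M_{\rm eff}=\sum_ip_i(1-p_i)$ is the usual effective reservoir size.

**Convexity of the ratios.** Let $\rho_r=c_r/c_{r-1}$, with $\rho_0=\infty$ and with $\rho_r=0$ whenever $c_r=0$. We show that for all $r\ge1$

$$\rho_{r+1}\le\rho_r,\qquad \rho_{r-1}+\rho_{r+1}\ge2\rho_r.\tag{5}$$

This holds for the empty system, $c=(1,0,0,\dots)$. We check that it survives each factor in eq. (2). Convexity at $r=1$ is automatic.

*Adding a molecule* gives $c'_r=c_r+wc_{r-1}$, and hence

$$\rho'_r=H(\rho_{r-1},\rho_r),\qquad H(v,v')=\frac{v\,(v'+w)}{v+w}.\tag{6}$$

Since $H$ is nondecreasing in both arguments, $\rho'$ is nonincreasing. Fix $r\ge2$, and put $s=\rho_r$ and $d=\rho_{r-1}-\rho_r\ge0$. By eq. (5), $\rho_{r+1}\ge s-d$ and $\rho_{r-2}\ge s+2d$. Therefore

$$\rho'_{r+1}\ge h(s),\qquad \rho'_r=h(s+d),\qquad \rho'_{r-1}\ge h(s+2d),$$

where $h(v)=H(v,v-d)=v-d+dw/(v+w)$. The function $h$ is convex for $v\ge0$, so $\rho'$ is convex.

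*Adding a photon mode* gives $c'_r=c_r+qc'_{r-1}$. Put $y_r=\rho'_r-q=c_r/c'_{r-1}\ge0$ and $y_0=\infty$. Then

$$y_r=\frac{\rho_r}{1+q/y_{r-1}},\tag{7}$$

and by induction $y$ is nonincreasing. We prove $y_{r+1}\ge2y_r-y_{r-1}$ for $r\ge2$, also by induction.

Put $s=y_r$ and $d=y_{r-1}-y_r$. If $s\le d$, there is nothing to prove. Otherwise we use $y_{r-2}\ge s+2d$, which is the induction hypothesis and is trivial for $r=2$. Eq. (7) gives

$$\rho_r=s+\frac{qs}{s+d},\qquad \rho_{r-1}\le s+d+\frac{q(s+d)}{s+2d}.$$

Convexity of $\rho$ now yields

$$\rho_{r+1}\ge2\rho_r-\rho_{r-1}\ge(s-d)\Big(1+\frac qs\Big)+qd\Big[\frac1s-\frac2{s+d}+\frac1{s+2d}\Big].$$

The last bracket is nonnegative. Eq. (7) thus gives $y_{r+1}\ge s-d$, as required.

For infinitely many modes, each $c_r$ converges to a finite positive limit and the inequalities carry over. This proves eq. (5).

**Shape of the landscape.** By eq. (3),

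$$t_n:=\frac{P_n}{P_{n+1}}=\rho_{X-n}\tag{8}$$

is nondecreasing and convex in $n$, where we set $t_n=\infty$ for $n\ge X$. Only two shapes are therefore possible. For $t_0\ge1$, the free energy never decreases away from the origin, and we have a *bowl*. For $t_0<1$, it falls to a single ring-shaped valley and then rises, and we have a *Mexican hat*.

Let $X_c$ be the largest $r$ with $\rho_r\ge1$. It is finite because $\sum_rc_r<\infty$. Since $t_0=\rho_X$, the landscape is a bowl for $X\le X_c$ and a Mexican hat for $X>X_c$.

The same classification results if the landscape is defined by the Husimi function $Q=e^{-u}\sum_nP_nu^n/n!$, with $u=|\varphi|^2$. Indeed, $e^u\,dQ/du=\sum_n(P_{n+1}-P_n)u^n/n!$. By Descartes' rule of signs, this has no positive zero for a bowl and exactly one for a Mexican hat.

**Location of the transition.** We next show that

$$\bar R-\nu_1-1\le X_c\le\bar R+1.\tag{9}$$

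For molecules alone, this reduces to Darroch's rule [16].

Suppose first that $c_r=c_{r+1}$ for some $r$, so that $c_r$ is the maximum of the sequence. Let $c^{(i)}$ denote the sequence without molecule $i$, and let terms with negative index vanish. Counting excitations gives

$$rc_r=\sum_kA_k(r)+\sum_iB_i(r),\qquad A_k(r)=\sum_{j\ge1}q_k^jc_{r-j},\quad B_i(r)=w_ic^{(i)}_{r-1}.$$

These quantities obey $A_k(r+1)=q_k[c_r+A_k(r)]$ and $B_i(r+1)=w_i[c_r-B_i(r)]$. Writing $\Delta$ for the increment from $r$ to $r+1$, we obtain

$$(\bar R-r)c_r=\sum_k(1+\nu_k)\Delta A_k+\sum_i(1-p_i)\Delta B_i,\qquad \sum_k\Delta A_k+\sum_i\Delta B_i=c_r.\tag{10}$$

All these increments are nonnegative. For the modes, $\Delta A_k=(1-q_k)[\nu_kc_r-A_k(r)]\ge0$ because $c_r$ is maximal. For the molecules, $c_r=c_{r+1}$ implies $c^{(i)}_{r+1}-c^{(i)}_r=-\Delta B_i$. A negative $\Delta B_i=w_i(c^{(i)}_r-c^{(i)}_{r-1})$ would make $c^{(i)}$ fall and then rise, contrary to eq. (5). Eq. (10) therefore gives $0\le\bar R-r\le1+\nu_1$.

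In general, we create such a tie by multiplying all weights by a factor $z$. This multiplies every ratio by $z$, and both $\bar R$ and $\bar R-\nu_1$ are nondecreasing in $z$.

For $X_c\ge1$, the choice $z=1/\rho_{X_c}\le1$ gives a tie at $r=X_c-1$. Hence $X_c-1\le\bar R$, which is trivially true for $X_c=0$.

The choice $z=1/\rho_{X_c+1}>1$ gives a tie at $r=X_c$, and hence $\bar R-\nu_1\le X_c+1$. This choice requires $\rho_{X_c+1}>q_1$. That condition fails only if there is a single excited mode and $M\le X_c$, in which case $\bar R-\nu_1\le M\le X_c$ directly. This proves eq. (9).

## III.) Coherence bounds from the shape of the landscape

Let $g^{(2)}(0)=\langle n(n-1)\rangle/\bar n^2$. We now prove that, for every trap, every dye and every $X\ge1$,

$$\boxed{\ \text{Mexican hat}\ \Rightarrow\ g^{(2)}(0)<\frac\pi2,\qquad\quad \text{bowl}\ \Rightarrow\ g^{(2)}(0)\ge\frac43-\frac2{3\bar n}\ }\tag{11}$$

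**The bowl.** Here we use the classical fact that a nonincreasing $P_n$ is a mixture of uniform distributions on $\{0,\dots,K\}$. It gives $\langle K\rangle=2\bar n$ and

$$\langle n(n-1)\rangle=\tfrac13\langle K(K-1)\rangle\ge\tfrac13\,2\bar n(2\bar n-1),$$

which is the second bound.

**A comparison principle.** We use the cut criterion of Karlin and Novikoff [17]. Let two distributions $P$ and $\Pi$, both discrete or both continuous, have the same mean, and let $P/\Pi$ first rise and then fall. Then $\langle\psi\rangle_P\le\langle\psi\rangle_\Pi$ for every convex function $\psi$, which we write as $P\prec\Pi$.

To see this, note that $P>\Pi$ holds on an interval. Subtract from $\psi$ its chord over this interval, which changes both averages equally. The remainder is nonpositive inside the interval and nonnegative outside, so its integral against $P-\Pi$ is nonpositive. The inequality is strict if $\psi$ is strictly convex and $P\ne\Pi$.

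We compare with the hyper-Poisson distributions [18], defined by

$$\Pi_n/\Pi_{n+1}=\tau+bn,\qquad \tau,b>0.\tag{12}$$

They are the discrete counterpart of the quartic landscape. If $\tau\ge t_0$, the convex sequence $t_n-\tau-bn$ starts at a nonpositive value, so once it is positive it stays positive. Hence $P/\Pi$ first rises and then falls, and

$$P\prec\Pi\quad\text{whenever }\tau\ge t_0\text{ and the means agree.}\tag{13}$$

For $\tau=t_0$ and $X\ge2$, the means can always be matched. As $b$ grows, the mean of $\Pi$ falls continuously from $1/(t_0-1)$, or from infinity if $t_0\le1$, to $1/(1+t_0)$. The value $\bar n$ lies strictly between these limits. Throughout the crossover, the law (12) thus has the largest fluctuations compatible with a given $\bar n$ and a given curvature of the landscape at the origin.

**The Mexican hat.** Take $\tau=1$ and $b=1/m$, so that

$$\Pi_n=\frac1Z\,\frac{m^n}{m(m+1)\cdots(m+n-1)}.$$

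The mean of $\Pi$ increases continuously from $1/2$ to infinity with $m$. A Mexican hat has $\bar n\ge1-P_0>1/2$, so we can choose $m$ to match $\bar n$. Summing $(m+n)\Pi_{n+1}=m\Pi_n$ with the weights $1$ and $n+1$ gives

$$\bar n=1+\frac{m-1}Z,\qquad \langle n(n-1)\rangle_\Pi=m.\tag{14}$$

By eq. (13), $g^{(2)}(0)\le m/\bar n^2$. It remains to bound this ratio, for which there are three cases.

For $m\le1$, we use $Z\ge2$. Then $\bar n\ge(1+m)/2\ge\sqrt m$, and the ratio is at most 1.

For $1\le m\le2$, we use $Z\le(e^2-1)/2<4$, which is the value at $m=2$. Then $\bar n^2\ge(m+1)/2\ge3m/4$, and the ratio is at most $4/3$.

For $m>2$, Euler's beta integral shows that $\Pi$ is a Poisson distribution with a random intensity $I$:

$$\Pi_n=\int_0^m\frac{I^ne^{-I}}{n!}\,W(I)\,dI,\qquad W(I)\propto e^I\Big(1-\frac Im\Big)^{m-2}.\tag{15}$$

We compare $W$ with the half-normal density $W_G\propto e^{-I^2/2s^2}$, $I\ge0$, of the same mean. On $[0,m)$,

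$$\frac d{dI}\ln\frac W{W_G}=1-\frac{m-2}{m-I}+\frac I{s^2}.$$

This function is concave and equals $2/m>0$ at $I=0$. So $W/W_G$ first rises and then falls, and $W\prec W_G$ with $W\ne W_G$. Therefore

$$\frac m{\bar n^2}=\frac{\langle I^2\rangle_W}{\langle I\rangle_W^2}<\frac{\langle I^2\rangle_{W_G}}{\langle I\rangle_{W_G}^2}=\frac\pi2.$$

This completes the proof of eq. (11).

**Higher moments.** The argument bounds more than the variance. If $\bar n\ge4/3$, then $m>2$, because $m=2$ gives $\bar n=1+2/(e^2-1)<4/3$. The Poisson average of a convex function is convex in the intensity. For a Mexican hat with $\bar n\ge4/3$, we thus have

$$P\prec\text{Poisson distribution with half-normal intensity of mean }\bar n.\tag{16}$$

Likewise, eq. (15) gives $g^{(k)}(0)<\pi^{(k-1)/2}\,\Gamma\big(\tfrac{k+1}2\big)$ for all orders $k\ge2$. For example, $g^{(3)}(0)<\pi$.

**The transition point.** Raising $X$ by one shifts the distribution, $P'_{n+1}=\kappa P_n$, with $\kappa=1-P'_0\le1$. The new correlation is therefore

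$$\frac{g^{(2)}(0)\,\bar n^2+2\bar n}{\kappa(\bar n+1)^2}.$$

Applying eq. (11) at both $X_c$ and $X_c+1$ gives, at $X=X_c\ge1$,

$$\frac43-\frac2{3\bar n}\ \le\ g^{(2)}(0)\ <\ \frac\pi2\Big(1+\frac1{\bar n}\Big)^2-\frac2{\bar n}.\tag{17}$$

For a large condensate, the transition always lies in the window $[4/3,\pi/2]$.

**Coherent fraction.** Ref. [14] assigns the coherent fraction $\mathcal R=\langle\sqrt n\rangle^2/\bar n$ to a condensate of fixed phase. Since $t_n$ is nondecreasing, $P\prec$ the geometric distribution of the same mean. We apply this relation and eq. (16) to the convex function $-\sqrt n$. For a bowl, the uniform mixture also gives $\langle\sqrt n\rangle\le\frac23\langle\sqrt{K+1}\rangle\le\frac23\sqrt{2\bar n+1}$. In the limit $\bar n\to\infty$, we obtain

$$\text{bowl: }\ \frac\pi4\le\mathcal R\le\frac89,\qquad\quad \text{Mexican hat: }\ \mathcal R\ge\frac{\Gamma(3/4)^2}{\sqrt\pi}\simeq0.847.\tag{18}$$

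This confirms the range suggested in [14] for every trap and reservoir size.

**Other reservoirs and interactions.** The two-shape classification and eqs. (11), (16) and (18) use only that $t_n$ is nondecreasing and convex. A product of nonnegative convex sequences that are monotone in the same direction is again convex and monotone. The results therefore extend to the following cases.

- In a free-carrier model of a semiconductor, the weight of $j$ electron-hole pairs is the product of two sequences of the molecular type. Their ratios multiply, so eq. (5) holds before the photon modes are added, and hence afterwards.
- An energy $UN(N-1)/2$ with $U\ge0$, where $N=X-j$ is the total photon number, multiplies the reservoir ratio at $j$ excitations by $e^{\beta U(X-j)}$. This factor is nonincreasing and convex in $j$.
- A condensate self-interaction $U_0n(n-1)/2$ with $U_0\ge0$ multiplies $t_n$ by the nondecreasing convex factor $e^{\beta U_0n}$.

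## IV.) Large systems and dependence on the trap

We return to noninteracting photons and show that the constants in eq. (11) cannot be improved. Consider a sequence of systems with $\sigma\to\infty$. Passing to a subsequence, we may assume $\nu_k/\sigma\to\theta_k$ for each $k$, with $\gamma^2:=1-\sum_k\theta_k^2\ge0$. Then

$$\frac{R-\bar R}\sigma\ \longrightarrow\ Y=\gamma\xi_0+\sum_k\theta_k(\xi_k-1).\tag{19}$$

Here $\xi_0$ is a standard normal variable, the $\xi_k$ are standard exponential variables, and all are independent. Limits of this type are known for the ideal gas [10,11], and the dye only adds to the normal part.

For completeness, we give the argument. Split off the first $K$ modes, each of which converges to its term in eq. (19). For every other summand, the third absolute central moment is at most a constant times $1+\nu_{K+1}$ times the variance. By Lyapunov's estimate, the characteristic function of their scaled sum is Gaussian up to $O((1+\nu_{K+1})/\sigma)$. Letting $\sigma\to\infty$ and then $K\to\infty$ gives eq. (19). The $j$-th cumulant of $R$, $j\ge2$, is bounded by $C_j\sigma^2(1+\nu_1)^{j-2}$, and $\nu_1\le\sigma$. Thus all moments converge as well.

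We assume $\theta_1<1$, meaning that one excited mode does not carry the whole variance. Then $Y$ has a continuous density $f$, since it is either normal or the sum of an exponential variable and an independent variable without atoms. If $(X-\bar R)/\sigma\to x$ with ${\rm Prob}(Y<x)>0$, then $u=n/\sigma$ converges, with all moments, to the density

$$P(u)\propto f(x-u),\qquad u\ge0.\tag{20}$$

The limiting landscape is $-k_BT\ln f(x-|\varphi|^2/\sigma)$. For $\theta_1=0$, it is the quartic landscape of [7], with $M_{\rm eff}$ replaced by $\sigma^2$.

**The value at the transition.** By eq. (9), $(X_c-\bar R)/\sigma$ is bounded, so along a subsequence it converges to some $y_*$. The linearly interpolated distribution function of $R$ is convex below $X_c$ and concave above it. This property passes to the limit, so $y_*$ is a maximum of $f$. Both $X=X_c$ and $X=X_c+1$ lead to eq. (20) with $x=y_*$. Let $g_*$ be the common limit of $g^{(2)}(0)$. We show that

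$$\frac43<g_*\le\frac\pi2,\qquad\quad g_*=\frac\pi2\iff\theta_1=0.\tag{21}$$

The weak inequalities follow from eq. (17). The density $f(y_*-u)$ is nonincreasing and hence a mixture of uniform densities. The value $4/3$ would require a single uniform density, which is impossible because $f$ is continuous.

If $\theta_1=0$, the density is half-normal and $g_*=\pi/2$. Conversely, suppose that $g_*=\pi/2$. By eq. (16), the law of $u$ precedes the half-normal law of equal mean in the order $\prec$. Two laws in this order with equal second moments coincide, since the difference of the second moments is twice the integral over $a$ of the nonnegative difference of $\langle(u-a)_+\rangle$. Hence $f$ is exactly Gaussian to the left of $y_*$.

If $\gamma>0$, then $f$ is analytic and therefore Gaussian everywhere. Its third cumulant $2\sum_k\theta_k^3$ then vanishes, so $\theta_1=0$. If $\gamma=0$, dominated convergence gives

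$$\ln\langle e^{-\lambda Y}\rangle=\sum_k[\lambda\theta_k-\ln(1+\lambda\theta_k)]=o(\lambda^2)\qquad(\lambda\to\infty).$$

A Gaussian left tail would force growth of order $\lambda^2$, so this case is excluded. This proves eq. (21).

**Every value in the window occurs.** Take identical molecules and one excited mode, such as a weakly split second polarization. Fix $\epsilon=\lim\sqrt{M_{\rm eff}}/\nu_1\in(0,\infty)$. After a shift and rescaling,

$$f(y)\propto e^{-\epsilon y}\,\Phi(y),$$

where $\Phi$ is the normal distribution function. The maximum is the unique solution of $\Phi'(y_*)/\Phi(y_*)=\epsilon$, and $g_*$ depends continuously on $\epsilon$.

For $\epsilon\to\infty$, the law becomes normal and $g_*\to\pi/2$. For $\epsilon\to0$, we have $y_*\to\infty$ and $\epsilon y_*\to0$. The density of $v=u/y_*$ is proportional to $e^{\epsilon y_*v}\,\Phi(y_*(1-v))$. By dominated convergence, it tends with all moments to the uniform density on $[0,1]$, so $g_*\to4/3$.

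Thus $g_*$ takes every value in $(4/3,\pi/2)$. Since the same limit is reached from the bowl side and from the hat side, both constants in eq. (11) are optimal.

**Two-dimensional harmonic trap.** Let $A=k_BT/\hbar\Omega\to\infty$, where $\Omega$ is the trap frequency. Then $\nu_1\le A$, whereas $\sigma^2$ is at least of order $A^2\ln A$. Hence $\theta_1=0$ for any dye reservoir. The quartic landscape and the value $\pi/2$ are asymptotically exact, once the cloud is included in $\bar R$ and $\sigma^2$.

**Two-dimensional box.** For hard walls of side $L$, as in chapter III of [7], the gaps are $k_BT(j^2+l^2-2)/A$. Here $j,l\ge1$, $A=4L^2/(\pi\lambda_{th}^2)$, and $\lambda_{th}$ is the thermal wavelength. At fixed dye density, $M_{\rm eff}=O(A)$, while

$$\sigma^2/A^2\to S=\sum_{(j,l)\ne(1,1)}(j^2+l^2-2)^{-2}.$$

It follows that $\gamma=0$ and $\theta_{jl}=S^{-1/2}/(j^2+l^2-2)$. The landscape at the transition is set by the cloud alone. It is not quartic, and $g_*$ lies strictly below $\pi/2$. The value $\pi/2$ returns only when $M_{\rm eff}\gg(L/\lambda_{th})^4$.

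**One-dimensional harmonic trap.** For $M_{\rm eff}\ll(k_BT/\hbar\Omega)^2$, we have $\gamma=0$ and $\theta_k\propto1/k$, so $Y$ follows a Gumbel law. At the transition, $P(u)\propto\exp(u-e^u)$ after rescaling, and

$$g_*=\frac{2\int_1^\infty t^{-1}e^{-t}\ln t\,dt}{e\left(\int_1^\infty t^{-1}e^{-t}\,dt\right)^2}\simeq1.496.\tag{22}$$

## V.) Symmetry breaking by weak coupling to a second condensate

A field linear in the condensate operator does not conserve $X$, and it thereby discards the constraint that defines a finite reservoir. We instead use a second condensate as the phase reference, in the spirit of Leggett and Sols [19]. Coupled photon condensates have been studied within a classical field model in [20]. Here we need only one exact inequality.

Take two identical cavities, and couple their lowest modes $a$ and $b$ by

$$-J\,(e^{i\chi}a^\dagger b+{\rm h.c.}),\qquad J>0.$$

At $J=0$, each cavity has its own $U(1)$ symmetry and $\langle a^\dagger b\rangle=0$. For $J>0$, the normal modes $(a\pm e^{i\chi}b)/\sqrt2$ have energies $\varepsilon_0\mp J$. The model of chapter II applies, with the plus mode as the condensate and $X$ as the total excitation number.

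The probability of $j$ photons in the minus mode is proportional to $e^{-2\beta Jj}$, multiplied by the probability that the remaining part of $R$ does not exceed $X-j$. The second factor is nonincreasing in $j$. All moments of $n_-$ are therefore bounded by those of the geometric distribution. In particular,

$$\bar n_-\le\frac1{e^{2\beta J}-1}\le\frac{k_BT}{2J}.$$

We have $\langle a^\dagger a\rangle=(\bar n_++\bar n_-)/2$ and $e^{i\chi}\langle a^\dagger b\rangle=(\bar n_+-\bar n_-)/2$. For every reservoir size and either shape of the landscape, it follows that

$$C:=\frac{e^{i\chi}\langle a^\dagger b\rangle}{\langle a^\dagger a\rangle}\ \ge\ 1-\frac{k_BT}{2J\langle a^\dagger a\rangle}.\tag{23}$$

Now let $M\to\infty$ at fixed trap, detuning and $J$, with $(X-\bar R)/\sigma\to x$. Then $\theta_1=0$, and by eq. (20) $n_+/\sigma$ has the limiting density $\propto e^{-(u-x)^2/2}$ on $u\ge0$. Since $\langle a^\dagger a\rangle$ diverges,

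$$\lim_{J\to0}\ \lim_{M\to\infty}C=1\qquad\text{for every }x.\tag{24}$$

The fluctuations survive this limit. We have

$$\langle a^{\dagger2}a^2\rangle=\tfrac14\big\langle n_+(n_+-1)+4n_+n_-+n_-(n_--1)\big\rangle,$$

and the moments of $n_-$ stay bounded. The value of $g^{(2)}(0)$ in each cavity therefore tends to that of the truncated Gaussian, independently of $J$. For $x<0$ the landscape is a bowl, and this value approaches 2 as $x\to-\infty$.

An infinitesimal coupling thus fixes the relative phase completely, even deep in the grand canonical regime. In this equilibrium sense, the bowl does not imply the absence of symmetry breaking. Nor does symmetry breaking remove the fluctuations, in agreement with [13]. The result concerns the relative phase and makes no statement about the coherence times discussed in [7].

## VI.) Conclusions

We have determined the shape of the condensate free energy for photons in any trap, coupled to any finite set of molecules. The landscape turns from a bowl into a Mexican hat exactly once, within $1+\nu_1$ excitations of the combined capacity $\bar R$ of dye and cloud. The single-mode transition value $\pi/2$ is the upper end of a sharp window that extends down to $4/3$. It is reached in a two-dimensional harmonic trap and missed in a large box at fixed dye density. For either shape, a large condensate locks its phase to an arbitrarily weakly coupled second condensate.

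Eq. (11) also gives a test that needs no knowledge of the trap or the dye. In equilibrium, a measured $g^{(2)}(0)\ge\pi/2$ establishes a bowl, and a value below $4/3-2/(3\bar n)$ establishes a Mexican hat. For a large condensate, intermediate values cannot decide the shape. The results assume a fixed excitation number and a nondegenerate lowest mode. Cavity loss and pump noise are outside the present treatment.

**Literature:**

[1] J. Klaers, J. Schmitt, F. Vewinger, and M. Weitz, Nature **468**, 545 (2010).

[2] R. C. Schofield et al., Nature Photonics **18**, 1083 (2024).

[3] M. Pieczarka et al., Nature Photonics **18**, 1090 (2024).

[4] J. Klaers, J. Schmitt, T. Damm, F. Vewinger, and M. Weitz, Phys. Rev. Lett. **108**, 160403 (2012).

[5] J. Schmitt et al., Phys. Rev. Lett. **112**, 030401 (2014).

[6] J. Schmitt et al., Phys. Rev. Lett. **116**, 033604 (2016).

[7] M. Weitz, A. Redmann, R. Panico, L. Kleeblank, K. J. H. Peters, F. Vewinger, and J. Schmitt, arXiv:2609.05287 (2026).

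[8] D. N. Sob'yanin, Phys. Rev. E **88**, 022132 (2013).

[9] V. V. Kocharovsky and Vl. V. Kocharovsky, Phys. Rev. A **81**, 033615 (2010).

[10] S. V. Tarasov, Vl. V. Kocharovsky, and V. V. Kocharovsky, Phys. Rev. A **90**, 033605 (2014).

[11] S. Chatterjee and P. Diaconis, J. Phys. A **47**, 085201 (2014).

[12] V. I. Yukalov, arXiv:2410.08717 (2024); arXiv:2606.12606 (2026).

[13] A. Crisanti, A. Sarracino, and M. Zannetti, Phys. Rev. A **113**, 033307 (2026).

[14] L. Salasnich, A. Crisanti, A. Sarracino, and M. Zannetti, arXiv:2607.12926 (2026).

[15] E. Hillion and O. Johnson, Ann. Probab. **44**, 276 (2016).

[16] J. N. Darroch, Ann. Math. Statist. **35**, 1317 (1964).

[17] S. Karlin and A. Novikoff, Pacific J. Math. **13**, 1251 (1963).

[18] G. E. Bardwell and E. L. Crow, J. Am. Stat. Assoc. **59**, 133 (1964).

[19] A. J. Leggett and F. Sols, Found. Phys. **21**, 353 (1991).

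[20] V. N. Gladilin and M. Wouters, Phys. Rev. A **101**, 043814 (2020).
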